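\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[margin=3cm]{geometry}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\mO}{\mathcal{O}}
\newcommand{\tp}{\mathsf{T}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\supp}{\operatorname{supp}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{hypo}[thm]{Hypothesis}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\title[The non-selfadjoint Anderson model]{Localization and Poisson statistics for the non-selfadjoint Anderson model in any dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
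\begin{abstract}
We study $H=T+V$ on $\ell^2(\Z^d)$, where $T$ is any convolution of finite range and $V$ is a complex potential whose values are independent with a common bounded density. Numerical work predicts that at strong disorder the eigenfunctions are localized and that the eigenvalues locally form a Poisson process in the plane.

We prove both predictions at strong disorder in every dimension, and at every disorder for the Schr\"odinger operator on $\Z$. The density of states is bounded and the rescaled eigenvalues converge to a planar Poisson process. For bounded potentials, $H$ almost surely has simple eigenvalues and a complete system of exponentially decaying eigenfunctions, which need not be a Riesz basis. The proofs start from an exact formula for the eigenvalue intensity, obtained from a Grushin problem at each lattice site.
\vskip.4cm
\noindent\textbf{R\'esum\'e.}
Pour le mod\`ele d'Anderson \`a potentiel complexe, \`a grand d\'esordre en toute dimension ou \`a tout d\'esordre en dimension un, nous montrons que la densit\'e d'\'etats est born\'ee et que la statistique locale des valeurs propres est poissonienne. Si le potentiel est born\'e, les fonctions propres d\'ecroissent exponentiellement et forment un syst\`eme complet.
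\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}\label{s:intro}
Disordered media which are open or driven are described by random operators that are not self-adjoint. Such operators are used to model
\begin{itemize}
\item optical lattices with random gain and loss \cite{TME},
\item the depinning of flux lines in superconductors \cite{HN},
\item the Anderson transition in dissipative systems \cite{HS,LOS}.
\end{itemize}
For the self-adjoint Anderson model at strong disorder, three facts are classical. The density of states is bounded \cite{We}, there is a basis of exponentially decaying eigenfunctions \cite{KS,AM,Ai}, and the local eigenvalue statistics are Poissonian \cite{Mo,Mi}. The proofs use the spectral theorem and the positivity of spectral measures. Without self-adjointness one has to work with the following objects.

\begin{defn}
Let $\lambda$ be an algebraically simple eigenvalue of a matrix $A$, and let $r,l\neq0$ satisfy $Ar=\lambda r$ and $A^\tp l=\lambda l$, where $\tp$ is the transpose. The \emph{spectral projection} of $\lambda$ is
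\begin{equation}\label{e:P}
P_\lambda(x,y):=\frac{r(x)l(y)}{l^\tp r}.
\end{equation}
\end{defn}
The numbers $P_\lambda(x,x)$ add up to $1$, but they are complex and can be arbitrarily large. Hence a bound on the resolvent does not by itself control the eigenfunction expansion. In this paper we prove the three facts above in spite of this.

\subsection{The hopping operator}
Let $d\ge1$ and let $|\cdot|$ be the maximum norm on $\Z^d$. Let $t:\Z^d\to\C$ vanish at $0$ and outside $\{|x|\le R\}$, where $R\ge1$. We set
\[
(Tf)(x):=\sum_y t(x-y)f(y),\qquad \tau:=\sum_x|t(x)|.
\]
We have $T^\tp=T$ exactly when $t$ is even. The main example is the adjacency operator of $\Z^d$, for which $\tau=2d$. The Hatano--Nelson operator, given for $d=1$ by $R=1$ and $t(\pm1)=\e^{\pm g}$, is an example where $t$ is not even.

\subsection{Adding a complex random potential}
Our object of study is
\[
H:=T+V,\qquad (Vf)(x):=v_xf(x).
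\]
The next hypothesis is in force throughout.
\begin{hypo}[\textbf{Law of the potential}]\label{h:rho}
The $v_x$ are independent and have a common density $\rho$ with respect to the Lebesgue measure on $\C$, with $\rho_\infty:=\sup\rho<\infty$.
\end{hypo}
Strong disorder means that $\rho_\infty$ is small. For finite $\Lambda\subset\Z^d$, let $H_\Lambda$ be the restriction of the matrix $H$ to $\Lambda\times\Lambda$, and put $G_\Lambda(z):=(H_\Lambda-z)^{-1}$. For fixed $z$, both $\det(H_\Lambda-z)$ and the discriminant of the characteristic polynomial are non-zero polynomials in the $v_x$. So, almost surely, $G_\Lambda(z)$ exists and $H_\Lambda$ has simple spectrum.

As in \cite{AM}, we describe the localized regime by fractional moments.
\begin{hypo}[\textbf{Zone of localization}]\label{h:loc}
The set $\Omega\subset\C$ is open, and there are $0<s\le1$ and $C,\mu>0$ such that
\[
\E|G_\Lambda(x,y;z)|^s\le C\e^{-\mu|x-y|}
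\]
for all finite $\Lambda\subset\Z^d$, all $x,y\in\Lambda$ and all $z\in\Omega$.
\end{hypo}
The known ways of verifying this condition adapt to complex potentials, see Proposition \ref{p:regimes}. The difficulty is to deduce from it statements about eigenvalues and eigenfunctions.

\subsection{Earlier results and aim of this paper}
Davies \cite{Da} studied the spectrum of non-self-adjoint Anderson models as a set. In dimension one, Goldsheid and Khoruzhenko \cite{GK00,GK05} found the macroscopic distribution of the eigenvalues. Goldsheid and Sodin \cite{GS} studied the real eigenvalues of the Hatano--Nelson ring with a real potential. For complex potentials in dimensions two and three there are extensive numerical studies \cite{TME,HS,LOS}, in which planar Poisson statistics serve as the signature of the localized phase.

The closest rigorous work is that of Han \cite{Han}. He treats one-dimensional block band matrices of size $N$ and width $W$ whose non-zero entries are all independent complex Gaussians. He proves localization for $W=o(\sqrt N)$ and Poisson statistics for $W(\log N)^{3/2}=o(\sqrt N)$. He points out that non-normality obstructs the usual proofs of the Wegner and Minami estimates, and he replaces them by Gaussian identities in which a whole row is resampled. These are not available when only the diagonal is random. We know of no earlier proof of Poisson statistics or of completeness of the eigenfunctions for the model $H$, nor of planar Poisson statistics for a non-normal lattice model with $d\ge2$. Our aim is to supply such proofs.

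We take our main idea from Vogel \cite{Vo}, who computed the eigenvalue intensity of a randomly perturbed semiclassical operator on the circle. A Grushin problem turns the eigenvalues into the zeros of a scalar effective Hamiltonian, and this function is then used as an integration variable in place of one random coefficient. Here we pose one Grushin problem at each site $u$. Each of them gives the intensity of the eigenvalues weighted by $|P_\lambda(u,u)|^2$; a related weighted identity appears in \cite{Han}. Three further steps are needed. We remove the weight by a partition of unity which depends on the eigenvalue. We bound the probability of two close eigenvalues through principal minors and Rouch\'e's theorem. We pass to infinite volume by summing powers $\theta<1$ of the spectral projections, which prevents any loss of spectral weight.

\medskip
\noindent\textbf{Outline.}
The results are stated in Section \ref{s:main}. Section \ref{s:grushin} sets up the Grushin problems and Section \ref{s:green} contains the estimates on the Green function. The intensity is computed in Section \ref{s:int}. Sections \ref{s:pairs} and \ref{s:poisson} deal with the local statistics, and Section \ref{s:inf} with the operator on $\Z^d$.

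\begin{rem}
We write $L(dz)$ for the Lebesgue measure on $\C$, $D(z,r)$ for an open disc, and $\Lambda_m:=\{-m,\dots,m\}^d$. The vectors $\delta_x$ form the standard basis of $\ell^2(\Z^d)$. Vectors and matrices on $\Lambda$ are extended by zero to $\Z^d$. Constants $C,c>0$ may change from line to line. They never depend on $\Lambda$, on lattice sites or on $z\in\Omega$.
\end{rem}

\section{Main results}\label{s:main}
We first list cases in which Hypothesis \ref{h:loc} holds.

\subsection{The zone of localization}
\begin{prop}\label{p:regimes}
Hypothesis \ref{h:loc} holds in each of the following cases.
\begin{enumerate}
\item \emph{(Strong disorder.)} $4\pi\rho_\infty\tau^2<1$ and $\Omega=\C$.
\item \emph{(Dimension one.)} $d=R=1$, $t(\pm1)=\e^{\pm g}$ with $|g|\le g_0$, and $\Omega=\C$. Here $\rho$ is arbitrary and $g_0=g_0(\rho)>0$.
\item \emph{(Large $|z|$.)} $\rho(v)\le C(1+|v|)^{-3}$ and $\Omega=\{|z|>r_0\}$, with $r_0=r_0(\rho,\tau)$.
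\end{enumerate}
\end{prop}

\subsection{The density of eigenvalues}
For $u\in\Lambda$ and $z\notin\sigma(H_{\Lambda\setminus u})$ define
\begin{equation}\label{e:aux}
\begin{aligned}
\psi_u&:=\delta_u-G_{\Lambda\setminus u}(z)T\delta_u, &\qquad
\phi_u&:=\delta_u-G_{\Lambda\setminus u}(z)^\tp T^\tp\delta_u,\\
w_u&:=z+(TG_{\Lambda\setminus u}(z)T)(u,u), &
q_u(x)&:=\psi_u(x)\phi_u(x).
\end{aligned}
\end{equation}
These quantities depend on $z$ and $\Lambda$, but not on $v_u$. Note that $q_u(u)=1$. We shall see that $w_u(z)$ is the value of $v_u$ which makes $z$ an eigenvalue, and that $\psi_u,\phi_u$ are then its right and left eigenvectors.

\begin{thm}\label{t:density}
Assume Hypothesis \ref{h:loc}. Let $\Lambda$ be finite and let $B\subset\Omega$ be a Borel set.
\begin{enumerate}
\item We have $\E\,\#(\sigma(H_\Lambda)\cap B)\le C|\Lambda|\,L(B)$.
\item For $0<\theta\le s/4$ and $x,y\in\Lambda$,
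\begin{equation}\label{e:corr}
\E\sum_{\lambda\in\sigma(H_\Lambda)\cap B}|P_\lambda(x,y)|^\theta\le C_\theta\,L(B)\,\e^{-c_\theta|x-y|}.
\end{equation}
If $x=y$, or if $t$ is even, this holds for all $0<\theta\le2$.
\item There is a bounded function $n\ge0$ on $\Omega$ such that for all $f\in C_c(\Omega)$
\begin{equation}\label{e:dos}
\lim_{m\to\infty}\frac1{|\Lambda_m|}\,\E\sum_{\lambda\in\sigma(H_{\Lambda_m})}f(\lambda)=\int f(z)n(z)L(dz).
\end{equation}
If $\Omega=\C$ and $\E\log(1+|v_0|)<\infty$, then $\int n\,L(dz)=1$.
\item For $z\in\Omega$, the pair $(w_0,q_0)$ converges in probability in $\C\times\ell^1(\Z^d)$ to a limit $(w,q)$ as $\Lambda\nearrow\Z^d$. If $\rho$ is continuous, then $n$ can be taken continuous, and
\begin{equation}\label{e:n}
n(z)=\E\left[\rho(w(z))\,\frac{|\sum_xq(x;z)|^2}{\sum_x|q(x;z)|^2}\right].
\end{equation}
\end{enumerate}
\end{thm}

Point (1) is a Wegner estimate. The quotient in \eqref{e:n} is at most the effective number of sites which carry the eigenfunction, and this is where localization is used. Unlike in the self-adjoint case, the estimate is false for a general matrix plus a random diagonal. For the cyclic shift on $\C^N$ and $v_j$ uniform in $D(0,1/2)$, the eigenvalues solve $\prod_j(z-v_j)=1$ and concentrate on the unit circle, cf.\ \cite{FZ}.

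For even $t$, point (2) with $\theta=2$ also bounds the eigenvalue condition numbers: $\E\sum_{\lambda\in B}\|P_\lambda\|^2\le C|\Lambda|L(B)$.

\subsection{Local statistics}
Our substitute for Minami's estimate needs neither localization nor any assumption on the deterministic part.

\begin{thm}\label{t:pairs}
Let $A$ be any complex $N\times N$ matrix, and let $v_1,\dots,v_N$ be independent with densities bounded by $\rho_\infty$. For $z\in\C$, $\varepsilon>0$ and $1\le p<2$,
\[
\PP\big[\#\big(\sigma(A+\operatorname{diag}v)\cap D(z,\varepsilon)\big)\ge2\big]\le\frac4{(2-p)^2}\big(18\pi\rho_\infty N^2\varepsilon^2\big)^p .
\]
\end{thm}
The case $A=0$ shows that no power of $\varepsilon$ above $4$ is possible. We come to the main result.

\begin{thm}\label{t:poisson}
Assume Hypothesis \ref{h:loc} and let $z_0\in\Omega$ be a Lebesgue point of $n$. As $m\to\infty$, the point process
\[
\Xi_m:=\sum_{\lambda\in\sigma(H_{\Lambda_m})}\delta_{|\Lambda_m|^{1/2}(\lambda-z_0)}
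\]
converges in law, for the vague topology, to the Poisson process on $\C$ with intensity $n(z_0)L(dz)$.
\end{thm}
This covers almost every $z_0\in\Omega$, and every $z_0\in\Omega$ when $\rho$ is continuous. In case (2) of Proposition \ref{p:regimes} the conclusion holds for all $g$, because conjugation by $\e^{gx}$ shows that $\sigma(H_\Lambda)$ does not depend on $g$.

\subsection{Eigenfunctions in infinite volume}
\begin{thm}\label{t:loc}
Assume that $\rho$ has compact support and that Hypothesis \ref{h:loc} holds with $\Omega=\C$. Then the following hold almost surely.
\begin{enumerate}
\item The set $\sigma_p$ of eigenvalues of $H$ on $\ell^2(\Z^d)$ is countable. For $\lambda\in\sigma_p$ the spaces $\bigcup_k\ker(H-\lambda)^k$ and $\bigcup_k\ker(H^\tp-\lambda)^k$ are one-dimensional. They are spanned by exponentially decaying vectors $r_\lambda$ and $l_\lambda$, with $l_\lambda^\tp r_\lambda\neq0$.
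\item Define $P_\lambda$ by \eqref{e:P}. For every entire function $f$ and every $y\in\Z^d$,
\[
f(H)\delta_y=\sum_{\lambda\in\sigma_p}f(\lambda)P_\lambda\delta_y,
\]
with absolute convergence in $\ell^1$. Both $(r_\lambda)$ and $(l_\lambda)$ span dense subspaces of $\ell^2(\Z^d)$.
\end{enumerate}
Moreover, $\E\sum_{\lambda\in\sigma_p}|P_\lambda(x,y)|^\theta\le C_\theta\e^{-c_\theta|x-y|}$ for the same $\theta,x,y$ as in Theorem \ref{t:density}(2).
\end{thm}
Completeness cannot be improved to the Riesz basis property, however strong the disorder.

\begin{prop}\label{p:riesz}
Let $T$ be the adjacency operator. There is $r_d>0$ such that, if $\supp\rho$ is compact and contains $D(0,r_d)$, then almost surely $H$ is not similar to a normal operator. In particular, it has no Riesz basis of eigenvectors.
\end{prop}

\subsection{Examples}
Let $T$ be the adjacency operator, and let the real and imaginary parts of $v_x$ be independent and uniform in $[-W/2,W/2]$. This is the model of \cite{TME,HS}. Theorems \ref{t:density}, \ref{t:poisson} and \ref{t:loc} apply with $\Omega=\C$ when $W>4\sqrt\pi\,d$, and for every $W>0$ when $d=1$.

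For complex Gaussian $v_x$ of any variance, and for any $d$ and $T$, Theorem \ref{t:poisson} applies at every $z_0$ of large modulus, and there $n(z_0)>0$ by Remark \ref{r:pos}.

Our results do not cover laws carried by a curve, such as real or purely imaginary potentials. Nor do we verify Hypothesis \ref{h:loc} in the bulk of the spectrum at weak disorder for $d\ge2$.

\section{Grushin problem at a lattice site}\label{s:grushin}
A Grushin problem borders an operator so as to make it invertible. The lower right entry of the inverse, the effective Hamiltonian, then detects the spectrum; see \cite{SZ}. Fix $u\in\Lambda$.

\begin{prop}\label{p:grushin}
For $z\notin\sigma(H_{\Lambda\setminus u})$ we have, on $\C^\Lambda\times\C$,
\[
\begin{pmatrix}H_\Lambda-z&\delta_u\\ \delta_u^\tp&0\end{pmatrix}^{-1}
=\begin{pmatrix}G_{\Lambda\setminus u}&\psi_u\\ \phi_u^\tp&w_u-v_u\end{pmatrix},
\qquad w_u'(z)=\sum_xq_u(x).
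\]
Such a $z$ is an eigenvalue of $H_\Lambda$ if and only if $w_u(z)=v_u$, and then $\psi_u,\phi_u$ are right and left eigenvectors. Otherwise
\begin{equation}\label{e:krein}
G_\Lambda(u,y;z)=\frac{\phi_u(y)}{v_u-w_u},\qquad y\in\Lambda .
\end{equation}
\end{prop}
\begin{proof}
By \eqref{e:aux},
\[
(H_\Lambda-z)G_{\Lambda\setminus u}=1-\delta_u\phi_u^\tp,\qquad (H_\Lambda-z)\psi_u=(v_u-w_u)\delta_u,
\]
and likewise $\phi_u^\tp(H_\Lambda-z)=(v_u-w_u)\delta_u^\tp$. Since $\delta_u^\tp G_{\Lambda\setminus u}=0$ and $\psi_u(u)=1$, this gives the inverse and the claim on eigenvectors. If $w_u\ne v_u$, the same identities show that $G_\Lambda=G_{\Lambda\setminus u}+\psi_u\phi_u^\tp/(v_u-w_u)$, whence \eqref{e:krein}. Finally, $w_u'=1+(TG_{\Lambda\setminus u}^2T)(u,u)=\phi_u^\tp\psi_u$.
\end{proof}

\begin{lem}\label{l:proj}
Suppose that $H_\Lambda$ has simple spectrum and let $\lambda\in\sigma(H_\Lambda)$. Then $P_\lambda(u,u)\ne0$ if and only if $\lambda\notin\sigma(H_{\Lambda\setminus u})$. In this case $w_u'(\lambda)\neq0$ and
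\begin{equation}\label{e:Pgr}
P_\lambda(x,y)=\frac{\psi_u(x;\lambda)\phi_u(y;\lambda)}{w_u'(\lambda)}.
\end{equation}
\end{lem}
\begin{proof}
The number $-P_\lambda(u,u)$ is the residue at $\lambda$ of
\[
G_\Lambda(u,u;z)=\frac{\det(H_{\Lambda\setminus u}-z)}{\det(H_\Lambda-z)},
\]
and the denominator has a simple zero there. This gives the first claim. The second follows from \eqref{e:P} and Proposition \ref{p:grushin}.
\end{proof}

Among densities bounded by $\rho_\infty$, the integral of $|v-w|^{-p}$ is largest for the uniform density on the disc of area $1/\rho_\infty$ centered at $w$. Hence
\begin{equation}\label{e:kappa}
\sup_{w\in\C}\int\frac{\rho(v)}{|v-w|^p}L(dv)\le\kappa_p^p:=\frac{2(\pi\rho_\infty)^{p/2}}{2-p},\qquad 0<p<2 .
\end{equation}
By \eqref{e:krein}, the average of $|G_\Lambda(u,u;z)|^p$ over $v_u$ alone is at most $\kappa_p^p$.

\section{Estimates on the Green function}\label{s:green}
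\subsection{Decay of fractional moments}
Cases (1) and (3) below follow Aizenman and Molchanov \cite{AM}. Case (2) is a complex version of the method of Kunz and Souillard \cite{KS}.

\begin{proof}[Proof of Proposition \ref{p:regimes}]
\textit{Case (1).} For $x\ne y$, \eqref{e:krein} reads
\begin{equation}\label{e:step}
G_\Lambda(x,y)=-G_\Lambda(x,x)\sum_at(x-a)G_{\Lambda\setminus x}(a,y).
\end{equation}
The sum does not depend on $v_x$, so
\begin{equation}\label{e:step2}
\E|G_\Lambda(x,y)|\le\kappa_1\sum_a|t(x-a)|\,\E|G_{\Lambda\setminus x}(a,y)|.
\end{equation}
The assumption says that $\kappa_1\tau<1$. Induction on $|\Lambda|$ gives $\E|G_\Lambda(x,y)|\le\kappa_1(\kappa_1\tau)^{|x-y|/R}$.

\smallskip
\textit{Case (2).} The parameter $g$ only multiplies $G_\Lambda(x,y)$ by $\e^{g(x-y)}$, so it suffices to treat $g=0$. Then $G_\Lambda$ is symmetric, and we may assume that $\Lambda=[a,b]\cap\Z$ and $x<y$. Put $\gamma_{b+1}:=0$ and
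\[
\gamma_j:=G_{[j,b]}(j,j;z)=(v_j-z-\gamma_{j+1})^{-1}.
\]
Iterating \eqref{e:step} gives $|G_\Lambda(x,y)|=|G_\Lambda(x,x)|\,\Pi$, where $\Pi:=\prod_{j=x+1}^y|\gamma_j|$ does not depend on $v_x$.

On $L^2(\C)$ define
\[
(Uf)(\zeta):=|\zeta|^{-2}f(1/\zeta),\qquad (S_zf)(\gamma):=\int\rho(\zeta+z+\gamma)f(\zeta)L(d\zeta).
\]
The operator $U$ is unitary. We have $|\widehat{S_zf}(k)|=|\widehat\rho(k)|\,|\widehat f(-k)|$ with $\widehat\rho(0)=1$, so $\|S_z\|\le1$. Also $|S_zf|\le\|\rho\|_2\|f\|_2$ at every point.

We claim that $\beta:=\sup_z\|S_zUS_z\|<1$. If not, there are $z_j$ and unit vectors $f_j$ such that $h_j:=S_{z_j}f_j$ satisfies $\|h_j\|\to1$ and $\|S_{z_j}Uh_j\|\to1$. For each $\varepsilon>0$ we have $\sup_{|k|\ge\varepsilon}|\widehat\rho(k)|<1$. So the Fourier transforms of $h_j$ and of $Uh_j$ tend to $0$ in $L^2(\{|k|\ge\varepsilon\})$. A function of norm at most $1$ with Fourier support in $\{|k|\le\varepsilon\}$ is uniformly $\mO(\varepsilon)$. Therefore $h_j$ and $Uh_j$ tend to $0$ in $L^2(D(0,1))$. This contradicts
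\[
\|h_j\|^2=\|h_j\|^2_{L^2(D(0,1))}+\|Uh_j\|^2_{L^2(D(0,1))},
\]
and the claim follows.

Take $f(\gamma):=(1+|\gamma|)^{-2}$, which lies in $L^2(\C)$. Integrating successively over $v_{x+1},\dots,v_y$, we find
\[
\E[\Pi^2f(\gamma_{x+1})]=\E\big[((S_zU)^{y-x}f)(\gamma_{y+1})\big]\le C\beta^{\lfloor(y-x-1)/2\rfloor}.
\]
By H\"older's inequality and \eqref{e:kappa},
\[
\E\,\Pi^{1/2}\le\E[\Pi^2f(\gamma_{x+1})]^{1/4}\,\E[(1+|\gamma_{x+1}|)^{2/3}]^{3/4}\le C\e^{-c(y-x)}.
\]
Averaging $|G_\Lambda(x,x)|^{1/2}$ over $v_x$ gives Hypothesis \ref{h:loc} with $s=1/2$.

\smallskip
\textit{Case (3).} We have $\int\rho(v)|v-w|^{-1}L(dv)\ge c(1+|w|)^{-1}$. For $r\ge1$, the part of this integral over $\{|v|>r\}$ is at most $Cr^{-1}(1+|w|)^{-1}$. To see this, note that $\int_{|v|>r}\rho\le C/r$, and that $\rho(v)\le Cr^{-1}(1+|w|)^{-2}$ if $|v|>r$ and $|v-w|<(1+|w|)/2$. Fixing $r$ large, we get for all $w$
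\[
\int\frac{|v-z|}{|v-w|}\rho(v)L(dv)\ge K\int\frac{\rho(v)}{|v-w|}L(dv),\qquad K:=\frac{|z|-r}2 .
\]
Now $(v_x-z)G_\Lambda(x,y)=\delta_{xy}-\sum_at(x-a)G_\Lambda(a,y)$. Averaging over $v_x$ first and using \eqref{e:krein}, we obtain
\[
K\,\E|G_\Lambda(x,y)|\le\delta_{xy}+\sum_a|t(x-a)|\,\E|G_\Lambda(a,y)|.
\]
These expectations are finite by \eqref{e:step2}. If $K\ge 2\tau+1$, their maximum over $x$ is at most $2/K$, and iteration gives
\begin{equation}\label{e:large}
\E|G_\Lambda(x,y;z)|\le\frac2K\,2^{-|x-y|/R}.
\end{equation}
This is Hypothesis \ref{h:loc} with $s=1$.
\end{proof}

\subsection{Consequences of the decay}
In the next two lemmas Hypothesis \ref{h:loc} holds and $z\in\Omega$.

\begin{lem}\label{l:decay}
We have
\begin{equation}\label{e:psi}
\E|\psi_u(x)\phi_u(y)|^{s/2}\le C\e^{-c(|x-u|+|y-u|)}.
\end{equation}
Moreover, $M_u:=\sum_x\min(1,|q_u(x)|)\ge1$ satisfies
\begin{equation}\label{e:M}
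\frac{|w_u'|}{\|q_u\|_2}\le M_u,\qquad \E M_u^4\le C.
\end{equation}
\end{lem}
\begin{proof}
By \eqref{e:aux} and the subadditivity of $r\mapsto r^s$, both $\E|\psi_u(x)|^s$ and $\E|\phi_u(x)|^s$ are at most $C\e^{-\mu|x-u|}$. The Cauchy--Schwarz inequality gives \eqref{e:psi}.

Since $q_u(u)=1$, we have $\|q_u\|_2\ge\max(1,|q_u(x)|)$ for every $x$. Together with $w_u'=\sum_xq_u(x)$, this gives the first bound in \eqref{e:M}. For the second, Minkowski's inequality yields $(\E M_u^4)^{1/4}\le\sum_x(\E|q_u(x)|^{s/2})^{1/4}\le C$.
\end{proof}

\begin{lem}\label{l:local}
Let $x,y\in\Lambda\subset\Lambda'$ with $\Lambda'$ finite, and put $k:=\dist(x,\Lambda'\setminus\Lambda)$. Then
\[
\E|G_{\Lambda'}(x,y)-G_\Lambda(x,y)|^{s/2}\le C\e^{-ck},\qquad
\E|G_{\Lambda'}(x,x)-G_\Lambda(x,x)|\le C\e^{-ck}.
\]
\end{lem}
\begin{proof}
The resolvent identity gives
\[
G_{\Lambda'}(x,y)-G_\Lambda(x,y)=-\sum_{a\in\Lambda}\sum_{b\in\Lambda'\setminus\Lambda}G_\Lambda(x,a)\,t(a-b)\,G_{\Lambda'}(b,y).
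\]
Only sites $a$ with $|x-a|\ge k-R$ contribute, so the first bound follows from Cauchy--Schwarz. For $x=y$ the difference is also bounded in $L^{3/2}(\PP)$, by \eqref{e:kappa}. Interpolating between the exponents $s/2$ and $3/2$ gives the second bound.
\end{proof}

\section{The intensity measure of the eigenvalues}\label{s:int}
\subsection{An exact formula}
We now carry out the change of variables of \cite{Vo}. There is no error term, because the effective Hamiltonian $w_u-v_u$ is affine in $v_u$. Hypothesis \ref{h:loc} is not needed here.

\begin{prop}\label{p:formula}
Let $f\ge0$ be a Borel function on $\C$, let $0\le\theta\le2$ and $x,y\in\Lambda$. With the convention $0^0=1$,
\begin{multline}\label{e:formula}
\E\sum_{\lambda\in\sigma(H_\Lambda)}f(\lambda)|P_\lambda(x,y)|^\theta\\
=\sum_{u\in\Lambda}\int f(z)\,\E\left[\rho(w_u)\,
\frac{|\psi_u(x)\phi_u(y)|^\theta\,|w_u'|^{2-\theta}}{\|q_u\|_2^2}\right]L(dz).
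\end{multline}
\end{prop}
\begin{proof}
\textbf{Step I.} Fix $u$ and the values $v_a$, $a\neq u$. The function $w_u$ is rational, and it is not constant because $w_u(z)-z\to0$ at infinity. Off a finite set it is a local diffeomorphism with Jacobian $|w_u'|^2$. So for Borel $F\ge0$,
\begin{equation}\label{e:area}
\int\rho(v)\sum_{z:\,w_u(z)=v}F(z)\,L(dv)=\int\rho(w_u(z))F(z)|w_u'(z)|^2L(dz),
\end{equation}
where $z$ ranges over $\C\setminus\sigma(H_{\Lambda\setminus u})$. When the spectrum is simple, the solutions of $w_u(z)=v_u$ in this set are exactly the eigenvalues with $P_\lambda(u,u)\ne0$. This follows from Proposition \ref{p:grushin} and Lemma \ref{l:proj}.

\smallskip
\noindent\textbf{Step II.} Since $P_\lambda$ has trace $1$, its diagonal is not zero. We may therefore share each eigenvalue among the sites with the weights
\[
\chi_u(\lambda):=\frac{|P_\lambda(u,u)|^2}{\sum_a|P_\lambda(a,a)|^2},\qquad\sum_u\chi_u(\lambda)=1 .
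\]
If $\chi_u(\lambda)\neq0$, then \eqref{e:Pgr} gives $\chi_u(\lambda)=\|q_u\|_2^{-2}$, evaluated at $z=\lambda$. Hence $\chi_u(\lambda)f(\lambda)|P_\lambda(x,y)|^\theta=F_u(\lambda)$, where
\[
F_u(z):=f(z)\,\frac{|\psi_u(x)\phi_u(y)|^\theta}{|w_u'|^\theta\,\|q_u\|_2^2}.
\]
The function $F_u$ does not depend on $v_u$. We apply \eqref{e:area} to it, average over the other variables and sum over $u$.
\end{proof}

\subsection{The density of states}
\begin{proof}[Proof of Theorem \ref{t:density}]
\textit{Point (1).} By \eqref{e:formula} with $\theta=0$, the intensity measure has density $\sum_un_{\Lambda,u}$, where
\begin{equation}\label{e:nu}
n_{\Lambda,u}(z):=\E\left[\rho(w_u)\frac{|\sum_xq_u(x)|^2}{\|q_u\|_2^2}\right].
\end{equation}
For $z\in\Omega$ this is at most $\rho_\infty\E M_u^2\le C$, by \eqref{e:M}.

\smallskip
\textit{Point (2).} Put $Y:=|\psi_u(x)\phi_u(y)|/\|q_u\|_2$. By \eqref{e:M}, the expectation on the right of \eqref{e:formula} is at most
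\[
\rho_\infty\E[M_u^2Y^\theta]\le C(\E Y^{2\theta})^{1/2}.
\]
Since $Y\le|\psi_u(x)\phi_u(y)|$, for $\theta\le s/4$ this is bounded by $C\e^{-c_\theta(|x-u|+|y-u|)}$, by \eqref{e:psi} and Jensen's inequality. Summing over $u$ gives \eqref{e:corr}, with a smaller $c_\theta$.

If $x=y$, then $Y\le1$. If $t$ is even, then $\psi_u=\phi_u$ and $|\psi_u(x)\phi_u(y)|^2=|q_u(x)q_u(y)|$, so again $Y\le1$. In both cases $Y^\theta\le Y^{s/4}$ for $\theta\ge s/4$, and the same bound applies.

\smallskip
\textit{Point (3).} For $f\in C_c^\infty(\Omega)$, the Cauchy--Pompeiu formula gives
\[
f(H_\Lambda):=\sum_\lambda f(\lambda)P_\lambda=\frac1\pi\int\partial_{\bar z}f(z)\,G_\Lambda(z)L(dz).
\]
By \eqref{e:corr} with $\theta=1$ and by Lemma \ref{l:local}, for $x\in\Lambda\subset\Lambda'$ we have
\begin{gather}
\E|f(H_\Lambda)(x,x)|\le C\|f\|_{L^1},\label{e:a}\\
\E|f(H_{\Lambda'})(x,x)-f(H_\Lambda)(x,x)|\le C\|\partial_{\bar z}f\|_{L^1}\e^{-c\dist(x,\Z^d\setminus\Lambda)}.\label{e:b}
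\end{gather}
By \eqref{e:b}, $\E f(H_{\Lambda_m})(0,0)$ converges. By \eqref{e:a}, the limit is $\int fn\,L(dz)$ for some $n\in L^\infty(\Omega)$. Translation invariance and \eqref{e:b} then give
\begin{equation}\label{e:c}
\Big|\E f(H_\Lambda)(x,x)-\int fn\,L(dz)\Big|\le C\|\partial_{\bar z}f\|_{L^1}\e^{-c\dist(x,\Z^d\setminus\Lambda)}.
\end{equation}
Averaging over $x\in\Lambda_m$ proves \eqref{e:dos} for smooth $f$, and shows that $n\ge0$. Point (1) extends \eqref{e:dos} to continuous $f$.

Weyl's inequalities for eigenvalues and singular values give
\[
\sum_{\lambda\in\sigma(H_\Lambda)}\log(1+|\lambda|)\le\sum_{x\in\Lambda}\log(1+\tau+|v_x|).
\]
So under the moment assumption the averaged empirical measures are tight. If also $\Omega=\C$, it follows that $\int n\,L(dz)=1$.

\smallskip
\textit{Point (4).} Apply Lemma \ref{l:local} to $\Lambda\setminus0\subset\Lambda'\setminus0$. It shows that $w_0$ and each $q_0(x)$ are Cauchy in probability as $\Lambda\nearrow\Z^d$, uniformly in $z\in\Omega$. By \eqref{e:psi},
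\[
\E\Big(\sum_{|x|\ge k}|q_0(x)|\Big)^{s/2}\le C\e^{-ck}.
\]
Hence $(w_0-z,q_0)$ is bounded in probability and converges in probability in $\C\times\ell^1$, both uniformly in $z$.

Let $\rho$ be continuous. The random variable in \eqref{e:nu} is a function of $(w_0,q_0)$ which is uniformly continuous on bounded subsets of $\C\times\{q\in\ell^1:q(0)=1\}$. It is bounded in $L^2(\PP)$ by \eqref{e:M}. So $n_{\Lambda,0}$ converges locally uniformly to the right side of \eqref{e:n}. Each $n_{\Lambda,0}$ is continuous, since the random variable is at most $\rho_\infty|\Lambda|$ and is almost surely continuous at any given $z$. By translation invariance, $|\Lambda_m|^{-1}\sum_un_{\Lambda_m,u}$ converges boundedly to the same limit. This limit is therefore a continuous version of $n$.
\end{proof}

\begin{rem}\label{r:pos}
In case (3) of Proposition \ref{p:regimes}, \eqref{e:large} gives $\E\sum_{x\ne0}|q(x)|^{1/2}=\mO(1/|z|)$. Since $q(0)=1$, for large $|z|$ we have $\sum_xq(x)\neq0$ with positive probability. If $\rho$ is continuous and positive, \eqref{e:n} then shows that $n(z)>0$.
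\end{rem}

\section{Pairs of close eigenvalues}\label{s:pairs}
The norm of the resolvent is of no use for a general non-normal matrix. We work only with principal minors.

\begin{proof}[Proof of Theorem \ref{t:pairs}]
For $I\subset\{1,\dots,N\}$, let $\Delta_I$ be the determinant of $A+\operatorname{diag}v-z$ with the rows and columns in $I$ removed. Almost surely no $\Delta_I$ vanishes, and
\begin{equation}\label{e:poly}
\frac{\det(A+\operatorname{diag}v-z-\zeta)}{\Delta_\emptyset}=\sum_{k=0}^N(-\zeta)^ke_k,\qquad e_k:=\sum_{|I|=k}\frac{\Delta_I}{\Delta_\emptyset}.
\end{equation}
Let $I=\{x_1,\dots,x_k\}$ and $I_j:=\{x_1,\dots,x_j\}$. Then $\Delta_I/\Delta_\emptyset=\prod_j\Delta_{I_j}/\Delta_{I_{j-1}}$. The $j$-th factor has the form $(v_{x_j}-a_j)^{-1}$, where $a_j$ does not depend on $v_{x_1},\dots,v_{x_j}$. We integrate over $v_{x_1},\dots,v_{x_k}$ in this order and use \eqref{e:kappa}. This gives $\|\Delta_I/\Delta_\emptyset\|_{L^p(\PP)}\le\kappa_p^k$, and so
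\begin{equation}\label{e:ek}
\|e_k\|_{L^p(\PP)}\le\frac{(N\kappa_p)^k}{k!}.
\end{equation}

Put $X:=\sum_{k\ge2}|e_k|(3\varepsilon)^k$. At least one $r\in\{\varepsilon,3\varepsilon\}$ satisfies $\big||e_1|r-1\big|\ge1/2$. For this $r$ we have $|1-e_1\zeta|\ge1/2$ on the circle $|\zeta|=r$. If $X<1/2$, Rouch\'e's theorem shows that \eqref{e:poly} has as many zeros in $D(0,r)$ as $1-e_1\zeta$, that is, at most one. So the probability to be estimated is at most $\PP[X\ge1/2]$.

Let $b:=3\varepsilon N\kappa_p$. If $b\le1$, then \eqref{e:ek} gives $\|X\|_{L^p(\PP)}\le\e^b-1-b\le b^2$, and hence $\PP[X\ge1/2]\le(2b^2)^p$. For $b>1$ this last bound is trivial. Inserting the value of $\kappa_p$ finishes the proof.
\end{proof}

\section{Convergence to the Poisson process}\label{s:poisson}
We follow Minami's decomposition into small boxes \cite{Mi}. The bound \eqref{e:a}, which has the modulus inside the expectation, takes the place of the positivity of spectral measures.

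\begin{proof}[Proof of Theorem \ref{t:poisson}]
Put $N:=|\Lambda_m|$ and $\ell:=\lfloor(\log m)^2\rfloor$. Partition $\Lambda_m$ into boxes $B_j$ whose sides have between $\ell$ and $2\ell$ points. The processes
\[
\Xi_{m,j}:=\sum_{\lambda\in\sigma(H_{B_j})}\delta_{\sqrt N(\lambda-z_0)}
\]
are independent.

\smallskip
\noindent\textbf{Step I.} Let $f\in C_c^\infty(\C)$ and $f_m(z):=f(\sqrt N(z-z_0))$. For large $m$ we have $\supp f_m\subset\Omega$, $\|f_m\|_{L^1}=\mO(1/N)$ and $\|\partial_{\bar z}f_m\|_{L^1}=\mO(1)$. Write
\[
\Xi_m(f)-\sum_j\Xi_{m,j}(f)=\sum_j\sum_{x\in B_j}\big[f_m(H_{\Lambda_m})(x,x)-f_m(H_{B_j})(x,x)\big].
\]
Call $x\in B_j$ interior if $\dist(x,\Z^d\setminus B_j)\ge(\log m)^{3/2}$. By \eqref{e:b}, an interior site contributes $o(1/N)$ in $L^1(\PP)$, uniformly. There are $o(N)$ other sites, and by \eqref{e:a} each contributes $\mO(1/N)$. Thus
\begin{equation}\label{e:dec}
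\E\Big|\Xi_m(f)-\sum_j\Xi_{m,j}(f)\Big|\longrightarrow0 .
\end{equation}
The same argument, with \eqref{e:c} in place of \eqref{e:b}, gives
\begin{equation}\label{e:mean}
\sum_j\E\,\Xi_{m,j}(f)=N\int f_mn\,L(dz)+o(1)\longrightarrow n(z_0)\int f\,L(dz),
\end{equation}
because $z_0$ is a Lebesgue point of $n$.

\smallskip
\noindent\textbf{Step II.} Suppose that $f\ge0$. Put $h:=1-\e^{-f}\in C_c^\infty(\C)$ and $a_j:=\E[1-\e^{-\Xi_{m,j}(f)}]$. We always have
\[
0\le1-\e^{-\Xi_{m,j}(f)}\le\Xi_{m,j}(h)\le|B_j|.
\]
The middle inequality is an equality when $\Xi_{m,j}$ has at most one point in $\supp f$. Apply Theorem \ref{t:pairs} to $H_{B_j}$, with $p=3/2$ and $\varepsilon=\mO(N^{-1/2})$. We get
\[
\sum_j|a_j-\E\,\Xi_{m,j}(h)|\le C\sum_j|B_j|\Big(\frac{|B_j|^2}N\Big)^{3/2}\le\frac{C\ell^{3d}}{\sqrt N}\longrightarrow0 .
\]
Also $\max_ja_j\le C\ell^d/N\to0$, by Theorem \ref{t:density}(1). Using \eqref{e:dec}, independence, and \eqref{e:mean} for $h$, we conclude that
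\[
\E\,\e^{-\Xi_m(f)}=\prod_j(1-a_j)+o(1)\longrightarrow\exp\Big(-n(z_0)\int(1-\e^{-f})L(dz)\Big).
\]
The intensities of the $\Xi_m$ are locally uniformly bounded, so this extends to all $0\le f\in C_c(\C)$. The limit is the Laplace functional of the Poisson process.
\end{proof}

\section{The operator on the whole lattice}\label{s:inf}
\subsection{Completeness and simplicity}
Events defined by the existence of eigenvectors with given properties are projections of Borel subsets of Polish spaces. They are therefore measurable for the completed product measure, which we use here.

\begin{proof}[Proof of Theorem \ref{t:loc}]
\textbf{Step I.} We construct the spectral projections. All the spectra $\sigma(H_\Lambda)$ lie in a fixed disc. Take $\theta:=s/4<1$, and for a kernel $P$ on $\Z^d\times\Z^d$ set
\[
[P]:=\sum_{x,y}(1+|x|)^{-d-1}\e^{c_0|x-y|}|P(x,y)|^\theta,\qquad
A_m:=\sum_{\lambda\in\sigma(H_{\Lambda_m})}[P_\lambda].
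\]
For small $c_0>0$, \eqref{e:corr} gives $\sup_m\E A_m<\infty$. Let $\mathcal G$ be the set of potentials with values in $\supp\rho$ for which all $H_{\Lambda_m}$ have simple spectrum and $\liminf A_m<\infty$. By Fatou's lemma, $\PP[\mathcal G]=1$.

Fix a potential in $\mathcal G$ and any subsequence along which $A_m\le A<\infty$. Number the eigenvalues $\lambda_j^m$ and projections $P_j^m$ of $H_{\Lambda_m}$ so that $[P_j^m]$ is non-increasing in $j$. Put $\lambda^m_j:=0$ and $P_j^m:=0$ for $j>|\Lambda_m|$. Then $[P_j^m]\le A/j$. Along a further subsequence, $\lambda_j^m\to\lambda_j$ and $P_j^m(x,y)\to P_j(x,y)$ for all $j,x,y$.

Put $A_x:=A(1+|x|)^{d+1}$. Because $\theta<1$, we have
\begin{equation}\label{e:tail}
\sum_j|P_j^m(x,y)|\le\big(A_x\e^{-c_0|x-y|}\big)^{1/\theta},\qquad
\sum_{j>J}|P_j^m(x,y)|\le A_x\Big(\frac{A_x}J\Big)^{\frac{1-\theta}\theta}.
\end{equation}
The same bounds hold for the $P_j$. The second one is uniform in $m$ and tends to $0$ as $J\to\infty$, so we may pass to the limit in sums over $j$. The operators $H_{\Lambda_m}$ are uniformly bounded and converge strongly to $H$. Hence, for entire $f$,
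\begin{equation}\label{e:exp}
f(H)(x,y)=\sum_jf(\lambda_j)P_j(x,y).
\end{equation}
By \eqref{e:tail}, the series converges absolutely in $\ell^1$ in either variable when the other is fixed.

\smallskip
\noindent\textbf{Step II.} We identify the $P_j$. Discard those which vanish. If $P_j(x_0,y_0)\neq0$, then for large $m$
\[
P_j^m(x,y)=\frac{P_j^m(x,y_0)\,P_j^m(x_0,y)}{P_j^m(x_0,y_0)},
\]
since $P_j^m$ has rank one. By \eqref{e:tail}, the two factors in the numerator converge in $\ell^2$ to exponentially decaying vectors. So $P_j^m\to P_j$ in trace norm. It follows that $P_j=r_jl_j^\tp$ with exponentially decaying $r_j,l_j$, and that
\[
l_i^\tp r_j=\delta_{ij},\qquad HP_j=P_jH=\lambda_jP_j .
\]
By \eqref{e:exp} with $f=1$, both $(r_j)$ and $(l_j)$ span dense subspaces.

Moreover, every $h\in\ell^2$ satisfies $h(x)=\sum_j(P_jh)(x)$, by \eqref{e:tail} and Fubini's theorem. If $(H-\lambda)^kh=0$, then $(\lambda_j-\lambda)^kP_jh=0$. So only the indices with $\lambda_j=\lambda$ contribute to this sum. The same argument applies to $H^\tp$. Thus $\sigma_p=\{\lambda_j\}$ is countable for every potential in $\mathcal G$. Points (1) and (2) will follow once we know that the $\lambda_j$ are distinct.

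\smallskip
\noindent\textbf{Step III.} We prove this by a rank one argument in the spirit of Simon \cite{Si}. Suppose that $\lambda_i=\lambda_j=\lambda$ with $i\ne j$. Since $l_i^\tp r_i=1$, there is a site $x$ with $r_i(x)l_i(x)\ne0$. Some non-zero combination of $r_i$ and $r_j$ vanishes at $x$. So the potential lies in the set $\mathcal B_x\subset\mathcal G$ on which some $\lambda$ has both of the following properties:
\begin{enumerate}
\item[(a)] $\ker(H-\lambda)$ contains a non-zero vector vanishing at $x$;
\item[(b)] there are $r\in\ker(H-\lambda)$ and $l\in\ker(H^\tp-\lambda)$ with $r(x)l(x)\neq0$.
\end{enumerate}
Fix the values $v_y$, $y\neq x$, and assume that some $v_x$ completes them to a potential in $\mathcal G$. The set of $\lambda$ satisfying (a) does not depend on $v_x$, so it is countable by Step II.

For a given $\lambda$, (b) holds for at most one value of $v_x$. Indeed, let it hold for $v_x$ with $H,r,l$ and for $v_x'$ with $H',r',l'$. Then
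\[
0=l^\tp(H'-\lambda)r'=l^\tp(H'-H)r'=(v_x'-v_x)\,l(x)\,r'(x),
\]
so $v'_x=v_x$. Hence the sections of $\mathcal B_x$ in the variable $v_x$ are countable, and $\PP[\mathcal B_x]=0$. Taking the union over $x$ proves (1) and (2).

\smallskip
\noindent\textbf{Step IV.} Let $\theta',x,y$ be admissible in \eqref{e:corr}. Let $Q_m$ and $Q$ be the sums $\sum_\lambda|P_\lambda(x,y)|^{\theta'}$ for $H_{\Lambda_m}$ and for $H$. By (1), the projections of $H$ do not depend on the subsequence chosen in Step I. Given $\varepsilon>0$, we may therefore use a subsequence which realizes $\liminf(Q_m+\varepsilon A_m)$. This lower limit is almost surely finite, and it bounds $Q$ from above. By Fatou's lemma,
\[
\E Q\le C_{\theta'}\e^{-c_{\theta'}|x-y|}+C\varepsilon .
\]
Letting $\varepsilon\to0$ gives the last statement.
\end{proof}

\subsection{Absence of a Riesz basis}
We exhibit a strong limit of translates of $H$ which has a Jordan block. The use of such limits follows Davies \cite{Da}.

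\begin{proof}[Proof of Proposition \ref{p:riesz}]
Let $B=\{a,b\}$ be a pair of neighboring sites. Let $H_*$ be the operator whose potential equals $r_d$ outside $B$ and takes values $\alpha,\beta$ on $B$, to be chosen. For large $r_d$, the restriction of $H_*$ to $\Z^d\setminus B$ has an inverse of norm $\mO(1/r_d)$. So each $\xi\in\C^B$ has a unique extension $J\xi\in\ell^2$ with $H_*J\xi=0$ outside $B$. On $B$ we have $H_*J\xi=F\xi$, and
\[
F=\begin{pmatrix}\alpha&1\\1&\beta\end{pmatrix}+\mO(1/r_d),\qquad J^\tp J=1+\mO(1/r_d).
\]
Neither $J$ nor the error terms depend on $\alpha,\beta$.

Choose $\xi=(1,\zeta)$ with $\zeta=i+\mO(1/r_d)$ so that $r:=J\xi$ satisfies $r^\tp r=0$. Then choose $\alpha,\beta$ so that $F\xi=0$. They lie in $D(0,2)\subset\supp\rho$. Since $F\ne0$, we have $\ker H_*=\C r$. The operator $H_*$ is Fredholm and equals its transpose, so its range is $\{h:r^\tp h=0\}$. This range contains $r$. Hence there is $h\in\ell^2$ with
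\begin{equation}\label{e:jordan}
H_*h\neq0,\qquad H_*^2h=0 .
\end{equation}

By independence, almost surely every finite part of the potential of $H_*$ is approximated arbitrarily well by a translate of $V$. So a sequence of translates of $H$ converges strongly to $H_*$. A bounded normal operator $\mathcal N$ satisfies $\|\mathcal Nh\|^2\le\|h\|\,\|\mathcal N^2h\|$. If $H$ were similar to one, we would have $\|Hh\|^2\le C\|h\|\,\|H^2h\|$ for all $h$. This inequality passes to translates and to their strong limits, which contradicts \eqref{e:jordan}.
\end{proof}

\end{document}
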